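\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\M}[1]{\overline{\mathrm{M}}_{0,#1}}
\newcommand{\Kap}{\mathrm{Kap}}
\newcommand{\Knu}{\mathrm{Knu}}
\newcommand{\Keel}{\mathrm{Keel}}

\title{Line bundles on Contractions of $\overline{\mathrm{M}}_{0,n}$ via $\psi$-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi proved that a line bundle on $\M{n}$ descends along Kapranov's morphism, or along a fiber
product of two forgetful maps, exactly when it has degree zero on the contracted F-curves. We give
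a short proof that works directly with integer coefficients and over any field. It rests on one
observation: the pullbacks of a single $\psi$-class have a unitriangular intersection matrix with
F-curves that can be chosen to suit the morphism.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The moduli space $\M{n}$ of stable $n$-pointed rational curves can be built from simpler varieties
in several ways. The constructions of Kapranov \cite{Kap93}, Keel \cite{Kee92} and Knudsen
\cite{Knu83} come with morphisms $f_{\Kap}$, $f_{\Keel}$ and $f_{\Knu}$ out of $\M{n}$. The last
two belong to the family
\[ f_{S,T}\colon \M{n}\to \M{S}\times_{\M{S\cap T}}\M{T}, \]
where $S$ and $T$ are any sets of at least three marks (see Section~\ref{subsec:cont}).

A line bundle pulled back along a morphism has degree zero on each contracted curve. Choi showed
that for these morphisms the converse holds, and that it is enough to check the one-dimensional
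boundary strata, called F-curves.

\begin{thm}[{\cite[Theorem 1.1]{Cho24}}]\label{thm:main}
Over any field, let $f\colon\M{n}\to Y$ be $f_{\Kap}$ or one of the $f_{S,T}$. A line bundle on
$\M{n}$ lies in $f^\ast\Pic(Y)$ if and only if it has degree zero on every F-curve contracted
by $f$.
\end{thm}

Choi's proof uses Fakhruddin's basis of $\Pic(\M{n})_{\mathbb{Q}}$, which comes from conformal
blocks \cite{Fak12}, and then needs a second argument to pass from $\mathbb{Q}$ to $\Z$. We know
of no other proof of the full statement. The cases of $f_{\Kap}$ and $f_{\Keel}$ also follow from a
result of Alexeev on Hassett spaces \cite[4.6]{Fak12}. In characteristic zero, the case of
$f_{\Knu}$ follows from the contraction theorem once its relative cone of curves is known
\cite[Section 5.1]{Cho24}. Analogues in positive genus, with rational coefficients, appear in
\cite{Cho25a,Cho25b}.

Our proof is as follows. Fix a mark $p$. For a set $A$ of at least three other marks, let $X_A$ be
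the pullback of $\psi_p$ from $\M{A\cup\{p\}}$. These classes generate $\Pic(\M{n})$. If $A$ is
minimal among the sets that occur in $D=\sum c_AX_A$, then $c_A$ is the degree of $D$ on
\emph{any} F-curve having $A^c$ as a part. For a suitable $p$, either $X_A$ is visibly a pullback
along $f$, or one of these curves is contracted by $f$. This proves the theorem unless $S$ and $T$
are disjoint, and that case follows by applying the result twice.

Several ingredients are due to others. The plan of expanding a divisor in classes adapted to the
forgetful maps, and testing it on curves $F(\{a\},\{b\},K,L)$, is Choi's \cite[Lemma 3.6]{Cho24}.
The classes $X_A$ go back to \cite{Sin,EHKR10}; see also \cite{BELL}. They are known to form a
basis of the Picard group \cite[Section 1.4]{LLPP24}, and formula \eqref{eqn:X} below is the
version for $\M{n}$ of the formula for the simplicial generators of \cite{Yuz02,BES24}. Pullbacks
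of $\psi$-classes are paired with F-curves, for other purposes, in \cite{Cho25b} and
\cite[Section 3]{Ale26}. Our contribution is the criterion in Proposition~\ref{prop:crit} and the
deduction of Theorem~\ref{thm:main} from it. None of the results just listed is assumed.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls the standard facts we need, with proofs.
Section~\ref{sec:char} proves Theorem~\ref{thm:main}. Section~\ref{sec:cons} recovers Choi's exact
sequences of Picard groups and treats products of more than two forgetful maps.
Section~\ref{sec:disc} compares the two proofs.

\subsection{Notation}
The base field is arbitrary, $n\ge4$, and $[n]=\{1,\dots,n\}$. Complements are taken in $[n]$.
Picard groups have integer coefficients and are written additively. For $R\subseteq[n]$, let
$\pi^R\colon\M{n}\to\M{R}$ be the map that keeps only the marks in $R$, where $\M{R}$ is a point if
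$|R|\le3$. Put
\[ P_R=\pi^{R,\ast}\Pic(\M{R})\subseteq\Pic(\M{n}). \]
For a set $F$ of curves, $F^\perp\subseteq\Pic(\M{n})$ is the group of line bundles of degree zero
on all of them.

\section{Preliminaries}\label{sec:prelim}

We use Knudsen's description of $\M{n}$ \cite{Knu83}: it is smooth and projective, and the map
forgetting one mark is the universal curve.

\subsection{F-curves}
Let $[n]=I\sqcup J\sqcup K\sqcup L$ with all parts nonempty. Take a varying four-pointed stable
rational curve and assign one part to each of its four points. If the part is a singleton, put its
mark at that point. Otherwise attach there a fixed, maximally degenerate tail carrying the marks of
the part. This gives an embedding $\PP^1=\M{4}\to\M{n}$, whose image is an \textbf{F-curve}. We
write $F(I,J,K,L)$ for any curve obtained in this way. The order of the parts and the choice of
tails will play no role.

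\begin{lem}\label{lem:forget}
If $R$ meets all four parts, then $\pi^R$ maps $F(I,J,K,L)$ isomorphically onto an F-curve
$F(I\cap R,J\cap R,K\cap R,L\cap R)$. Otherwise $\pi^R$ contracts it.
\end{lem}

\begin{proof}
Forgetting marks turns a fixed tail into a fixed tail, a single mark, or nothing. If all four
parts survive, the varying component keeps its four special points and their cross-ratio. If not,
it keeps at most three special points, and nothing varies.
\end{proof}

\subsection{\texorpdfstring{$\psi$}{Psi}-classes}
Fix a mark $p$, called the \textbf{root}, and let $N=[n]\setminus\{p\}$. Let $\psi_p$ be the class
of the cotangent line at $p$. The boundary divisors of $\M{n}$ are indexed by the sets
$B\subsetneq N$ with $|B|\ge2$: the divisor $\Delta_B$ consists of the curves with a node
separating $B$ from $B^c$. Write $\delta_B$ for its class, and make the usual convention
\[ \delta_N:=-\psi_p. \]
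The same notation applies on $\M{R}$ whenever $p\in R$; there $\delta_{R\setminus\{p\}}=-\psi_p$.
The next lemma is standard (cf.\ \cite[Lemma 3.1]{AC98}), and its proof does not depend on the
characteristic.

\begin{lem}\label{lem:psi}\leavevmode
\begin{enumerate}
\item The boundary divisors generate $\Pic(\M{n})$.
\item If $\pi$ forgets a mark $a\in N$, then $\pi^\ast\delta_B=\delta_B+\delta_{B\cup\{a\}}$ for
all $B\subseteq N\setminus\{a\}$ with $|B|\ge2$.
\item The degree of $\psi_p$ on $F(I,J,K,L)$ is $1$ if $\{p\}$ is one of the parts, and $0$
otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complement of the boundary is open in $\mathbb{A}^{n-3}$, so its Picard group is zero.

(2) If $B\ne N\setminus\{a\}$, then $\pi^{-1}(\Delta_B)$ is the universal curve over $\Delta_B$.
It is reduced, and its components are $\Delta_B$ and $\Delta_{B\cup\{a\}}$. If
$B=N\setminus\{a\}$, the claim reads $\psi_p=\pi^\ast\psi_p+\delta_B$, where $\Delta_B$ is the
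section of $\pi$ along which $a$ meets $p$. Off this section, forgetting $a$ does not change the
curve near $p$, so $\psi_p=\pi^\ast\psi_p+m\delta_B$ for some $m\in\Z$. Over a smooth geometric
fiber of $\pi$, the family of $n$-pointed curves is $\PP^1\times\PP^1$ blown up where the diagonal
meets the $n-1$ constant sections. The section $p$ has self-intersection $-1$, so $\psi_p$ has
degree $1$ on this fiber, and $m=1$.

(3) If $p$ lies on a tail, its cotangent line is constant. Otherwise $\psi_p$ restricts to a
$\psi$-class of $\M{4}$, which has degree $1$ by (2).
\end{proof}

Let $\cA$ be the set of subsets of $N$ with at least three elements. For $A\in\cA$, put
\[ X_A:=\pi^{A\cup\{p\},\ast}\psi_p\in\Pic(\M{n}). \]

\begin{lem}\label{lem:gen}
The classes $X_A$, for $A\in\cA$, generate $\Pic(\M{n})$.
\end{lem}

\begin{proof}
Define $X_A$ by the same formula when $|A|=2$; it is then zero, since $\M{3}$ is a point. On
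$\M{A\cup\{p\}}$ we have $\psi_p=-\delta_A$. Adding the remaining marks one at a time and using
Lemma~\ref{lem:psi}(2), we get
\begin{equation}\label{eqn:X}
X_A=-\sum_{A\subseteq B\subseteq N}\delta_B\qquad(A\subseteq N,\ |A|\ge2).
\end{equation}
By descending induction on $|A|$, every $\delta_A$ is an integer combination of the $X_B$. Now
apply Lemma~\ref{lem:psi}(1).
\end{proof}

\section{Characterizing Line Bundles on Contractions via Test Curves}\label{sec:char}

\subsection{Contractions of \texorpdfstring{$\M{n}$}{M0n}}\label{subsec:cont}
\textbf{Kapranov's morphism} $f_{\Kap}\colon\M{n}\to\PP^{n-3}$ is given by the complete linear
system of $\psi_n$ \cite{Kap93}. We use only that $f_{\Kap}^\ast\mathcal{O}(1)=\psi_n$. Let
$F_{\Kap}$ be the set of F-curves it contracts, that is, those on which $\psi_n$ has degree zero.

For $S,T\subseteq[n]$ with $|S|,|T|\ge3$, the pair $(\pi^S,\pi^T)$ defines
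\[ f_{S,T}\colon\M{n}\to Y_{S,T}:=\M{S}\times_{\M{S\cap T}}\M{T}. \]
\textbf{Keel's morphism} is the case $S=[n-1]$, $T=\{1,2,3,n\}$, and \textbf{Knudsen's morphism}
is the case $S=[n-1]$, $T=[n]\setminus\{n-1\}$. Let $F_{S,T}$ be the set of F-curves contracted by
$f_{S,T}$. Since $Y_{S,T}$ is a closed subscheme of $\M{S}\times\M{T}$, these are the F-curves
contracted by both $\pi^S$ and $\pi^T$. Both of these maps factor through $f_{S,T}$, so
\begin{equation}\label{eqn:easy}
P_S+P_T\subseteq f_{S,T}^\ast\Pic(Y_{S,T})\subseteq F_{S,T}^\perp.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{defn}
A \textbf{test curve} for $A\in\cA$ is an F-curve $F(I,J,K,A^c)$, where $A=I\sqcup J\sqcup K$ is
any partition into three nonempty parts.
\end{defn}

\begin{lem}\label{lem:test}
If $C$ is a test curve for $A$, then $X_A\cdot C=1$, and $X_B\cdot C=0$ for every $B\in\cA$ with
$B\not\subseteq A$.
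\end{lem}

\begin{proof}
Note that $p\in A^c$. By Lemma~\ref{lem:forget}, $\pi^{A\cup\{p\}}$ maps $C$ isomorphically onto
$F(I,J,K,\{p\})$. If $B\not\subseteq A$, then $\pi^{B\cup\{p\}}$ either contracts $C$ or maps it to
an F-curve in which the part of $p$ contains the nonempty set $B\setminus A$. Both claims follow
from Lemma~\ref{lem:psi}(3).
\end{proof}

\begin{prop}\label{prop:crit}
Let $F$ be a set of F-curves and $G$ a subgroup of $F^\perp$. Suppose that for each $A\in\cA$,
either $X_A\in G$ or $F$ contains a test curve for $A$. Then $G=F^\perp$.
\end{prop}

\begin{proof}
Let $D\in F^\perp$. By Lemma~\ref{lem:gen}, after subtracting an element of $G$ we may write
$D=\sum c_BX_B$, where only classes $X_B\notin G$ occur. If some coefficient is nonzero, choose $A$
minimal under inclusion with $c_A\neq0$. There is a test curve $C\in F$ for $A$, and
Lemma~\ref{lem:test} gives $0=D\cdot C=c_A$, a contradiction. Hence $D=0$.
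\end{proof}

Theorem~\ref{thm:main} is the combination of the next two statements.

\begin{thm}\label{thm:Kap}
We have $F_{\Kap}^\perp=\Z\psi_n=f_{\Kap}^\ast\Pic(\PP^{n-3})$.
\end{thm}

\begin{proof}
Take the root $p=n$, so that $X_N=\psi_n$. If $A\neq N$, then $\psi_n$ has degree zero on every
test curve for $A$, by Lemma~\ref{lem:test}. Apply Proposition~\ref{prop:crit} with $G=\Z\psi_n$.
\end{proof}

\begin{thm}\label{thm:ST}
We have $F_{S,T}^\perp=P_S+P_T=f_{S,T}^\ast\Pic(Y_{S,T})$.
\end{thm}

\begin{proof}
By \eqref{eqn:easy}, it suffices to prove the first equality.

\textbf{Case 1. $S\cap T\ne\emptyset$.} Take the root $p$ in $S\cap T$, and let $A\in\cA$. If
$A\subseteq S$ or $A\subseteq T$, then $X_A\in P_S+P_T$. Otherwise $A$ contains a mark outside $S$
and a mark outside $T$, possibly the same one. So $A$ has a two-element subset $\{a,b\}$ that is
contained in neither $S$ nor $T$. Each of $S$ and $T$ then misses a part of the test curve
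\[ F(\{a\},\{b\},A\setminus\{a,b\},A^c), \]
which therefore lies in $F_{S,T}$ by Lemma~\ref{lem:forget}. Apply Proposition~\ref{prop:crit}
with $G=P_S+P_T$.

\textbf{Case 2. $S\cap T=\emptyset$.} Let $D\in F_{S,T}^\perp$. Choose $s\in S$ and put
$U=T\cup\{s\}$. Since $F_{S,U}\subseteq F_{S,T}$, Case 1 gives
\[ D=D_S+\pi^{U,\ast}E,\qquad D_S\in P_S,\quad E\in\Pic(\M{U}). \]
An F-curve of $\M{U}$ contracted by $\M{U}\to\M{T}$ has the form $C=F(\{s\},J,K,L)$. It is the
isomorphic image under $\pi^U$ of an F-curve $C'=F(T^c,J,K,L)$. As $S\subseteq T^c$, both $\pi^S$
and $\pi^T$ contract $C'$, so $E\cdot C=D\cdot C'=0$. By Case 1, applied on $\M{U}$ to the pair
$(T,T)$, the class $E$ is a pullback from $\M{T}$. Hence $D\in P_S+P_T$.
\end{proof}

\section{Consequences of the Main Theorem}\label{sec:cons}

\subsection{Exact sequences}
We first record what Lemma~\ref{lem:test} says about the whole Picard group.

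\begin{cor}\label{cor:basis}
The $X_A$ form a basis of $\Pic(\M{n})$. For any choice of one test curve $C_A$ for each
$A\in\cA$, the map $\Pic(\M{n})\to\Z^{\cA}$, $D\mapsto(D\cdot C_A)_A$, is an isomorphism.
\end{cor}

\begin{proof}
The map $\Z^{\cA}\to\Pic(\M{n})$ given by the $X_A$ is surjective. Its composite with the map in
the statement is unitriangular for the inclusion order, hence bijective. So both maps are
bijective.
\end{proof}

In particular, the degree of a line bundle on an F-curve depends only on the partition, since this
is true of each $X_A$. We now identify F-curves with the same partition. The following are the
sequences of Picard groups in \cite[Theorems 3.16 and 3.18]{Cho24}.

\begin{cor}\label{cor:exact}
The sequence
\[ 0\to\Pic(\M{S\cap T})\to\Pic(\M{S})\times\Pic(\M{T})\to\Pic(\M{n})\xrightarrow{c}\Z^{F_{S,T}} \]
is exact. Here the first map is $E\mapsto(\pi^{S\cap T,\ast}E,-\pi^{S\cap T,\ast}E)$, the second is
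the sum of the pullbacks, and $c$ takes degrees. For Knudsen's morphism, $c$ is surjective.
\end{cor}

\begin{proof}
Exactness at $\Pic(\M{n})$ is Theorem~\ref{thm:ST}. Forgetful maps have sections, so their
pullbacks are injective, and the rest amounts to $P_S\cap P_T=P_{S\cap T}$. If $R$ contains the
root, then $P_R$ is spanned by the basis elements $X_A$ with $A\subseteq R$, by Lemma~\ref{lem:gen}
on $\M{R}$. This settles the case $S\cap T\neq\emptyset$. If $S\cap T=\emptyset$ and $s\in S$, it
gives $P_S\cap P_T\subseteq P_S\cap P_{T\cup\{s\}}=0$.

For Knudsen's morphism, take the root $p=1$. The contracted F-curves are the
$F(\{n-1\},\{n\},K,L)$ with $1\in L$. They are test curves for the distinct sets $L^c$, so $c$ is
surjective by Corollary~\ref{cor:basis}.
\end{proof}

\subsection{Several forgetful maps}
The same proof applies to some products with more factors.

\begin{cor}\label{cor:many}
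Let $S_1,\dots,S_r\subseteq[n]$ have a common element. Suppose that every set of at least three
marks contained in no $S_j$ has a two-element subset contained in no $S_j$. If $F$ is the set of
F-curves contracted by all the $\pi^{S_j}$, then $F^\perp=P_{S_1}+\dots+P_{S_r}$.
\end{cor}

\begin{proof}
Take the common element as the root and repeat Case 1 of Theorem~\ref{thm:ST}.
\end{proof}

For example, the hypothesis holds when all intersections $S_i\cap S_j$ with $i\ne j$ equal one
nonempty set. Some hypothesis is needed: the conclusion fails for the triple product of
\cite[Example 4.14]{Cho24}.

\section{Further Discussion}\label{sec:disc}

The proof in \cite{Cho24} has three stages. The first works over $\mathbb{C}$ with rational
coefficients. It uses propagation of vacua, factorization, and Fakhruddin's basis theorem and
degree formula, followed by a recursion for $f_{\Kap}$ and a lemma on group rings for $f_{S,T}$.
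The second passes to integer coefficients. For $f_{S,T}$ this goes through Poincar\'e duality, the
special cases of one forgetful map and of $f_{\Knu}$, and an induction showing that a cokernel is
torsion-free. The third transfers the result to other fields by Keel's computation of the Chow
ring.

Proposition~\ref{prop:crit} replaces all three stages. The intersection matrix is triangular, so
there is no linear system to solve. Its diagonal entries are $1$, so no denominators appear. The
geometric inputs, Lemmas~\ref{lem:forget} and~\ref{lem:psi}, hold over any field. The argument
needs neither the rank of $\Pic(\M{n})$ nor the fact that F-curves generate the group of
one-cycles.

Choi points out that the usual bases of $\Pic(\M{n})$ are hard to use for this problem, because
they are not stable under pullback along forgetful and clutching maps. The $X_A$ are stable under
the forgetful maps that keep the root, and this is enough. The only cost of choosing a root is
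Case 2 of Theorem~\ref{thm:ST}.

Choi also proves that $Y_{S,T}$ is normal and that $f_{S,T}$ is a contraction, which makes
$f_{S,T}^\ast$ injective, and he classifies the contractions through which $f_{\Knu}$ factors.
These results are separate from Theorem~\ref{thm:main}, and we neither use nor reprove them.

\begin{thebibliography}{EHKR10}

\bibitem[AC98]{AC98} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli
spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998), 97--127.

\bibitem[Ale26]{Ale26} V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem[BELL]{BELL} J.~Brakensiek, C.~Eur, M.~Larson and S.~Li, \emph{Kapranov degrees},
arXiv:2308.12285.

\bibitem[BES24]{BES24} S.~Backman, C.~Eur and C.~Simpson, \emph{Simplicial generation of Chow rings
of matroids}, J. Eur. Math. Soc. 26 (2024).

\bibitem[Cho24]{Cho24} D.~Choi, \emph{Line bundles on contractions of $\M{n}$ via coinvariant
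divisors}, arXiv:2404.10860.

\bibitem[Cho25a]{Cho25a} D.~Choi, \emph{Conformal block divisors for discrete series Virasoro VOA
$\mathrm{Vir}_{2k+1,2}$}, arXiv:2502.21270.

\bibitem[Cho25b]{Cho25b} D.~Choi, \emph{Extremal effective curves and non-semiample line bundles on
$\overline{\mathrm{M}}_{g,n}$}, arXiv:2511.02019.

\bibitem[EHKR10]{EHKR10} P.~Etingof, A.~Henriques, J.~Kamnitzer and E.~Rains, \emph{The cohomology
ring of the real locus of the moduli space of stable curves of genus $0$ with marked points},
Ann. of Math. 171 (2010), 731--777.

\bibitem[Fak12]{Fak12} N.~Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. 564
(2012), 145--176.

\bibitem[Kap93]{Kap93} M.~Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space
$\overline{M}_{0,n}$}, J. Algebraic Geom. 2 (1993), 239--262.

\bibitem[Kee92]{Kee92} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed
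curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\bibitem[Knu83]{Knu83} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves,
II and III}, Math. Scand. 52 (1983), 161--199 and 200--212.

\bibitem[LLPP24]{LLPP24} M.~Larson, S.~Li, S.~Payne and N.~Proudfoot, \emph{$K$-rings of wonderful
varieties and matroids}, Adv. Math. 441 (2024); arXiv:2210.03169.

\bibitem[Sin]{Sin} D.~Singh, \emph{The moduli space of stable $n$-pointed curves of genus zero},
thesis, University of Sheffield; arXiv:2205.06875.

\bibitem[Yuz02]{Yuz02} S.~Yuzvinsky, \emph{Small rational model of subspace complement},
Trans. Amer. Math. Soc. 354 (2002), 1921--1945.

\end{thebibliography}

\end{document}
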